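\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\sbh}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ai}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fj}{\mathfrak j}
\newcommand{\p}{\partial}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
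\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\grad}{grad}

\title[Galois groups of quantum integrable systems]{Differential Galois groups of quantum integrable systems and minuscule representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braverman, Etingof and Gaitsgory proved that the generic eigenvalue problem of a quantum completely integrable system has a reductive differential Galois group, and asked which reductive groups arise. We show that, in any number of variables, the identity component of this group acts by a sum of mutually conjugate minuscule representations, and that there is no other restriction on its derived group. In particular, a non-zero reductive Lie algebra arises if and only if it has no factor $G_2$, $F_4$ or $E_8$, and an almost simple group arises if and only if its center is non-trivial. The restriction is obtained by reduction modulo $p$. The systems realizing the remaining groups are built from Airy connections on Kostant slices.
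\end{abstract}

\maketitle

\section*{0. Introduction}

\sbh{0.1}
Let $X$ be a smooth connected affine variety of dimension $n\ge1$ over an algebraically closed field $k$ of characteristic zero. A classical integrable system on $X$ is a Lagrangian fibration $T^*X\to\Lambda$. If its general fiber dominates $X$, then $T^*X\to X\times\Lambda$ is generically a finite covering. The monodromy permutes the sheets of this covering transitively, simply because $T^*X$ is irreducible. This paper is about the quantum counterpart of this remark.

\sbh{0.2}
Following Braverman, Etingof and Gaitsgory \cite{BEG}, a quantum completely integrable system (QCIS) $S=(\Lambda,\theta)$ on $X$ consists of an irreducible affine variety $\Lambda$ of dimension $n$ and an injective homomorphism $\theta$ from $\OO(\Lambda)$ to the ring $D(X)$ of differential operators. For a point $\lambda$ of $\Lambda$, the equations $\theta(g)\psi=g(\lambda)\psi$ are encoded by the $D$-module
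$$\MM_\lambda=D(X)\Big/\sum_{g}D(X)\bigl(\theta(g)-g(\lambda)\bigr).$$
Let $\lambda$ be generic. We write $V_S$ for the fiber of $\MM_\lambda$ at a general point of $X$, and $G_S\subset GL(V_S)$ for its differential Galois group. The number $\dim V_S$ is finite and is called the rank of $S$. All systems below are non-degenerate, i.e.\ of non-zero rank.

The main theorem of \cite{BEG} (Theorems 0.3 and 3.3 there) asserts that $G_S$ is reductive. In \cite[3.3]{BEG} the authors ask which reductive groups are of this form. The later work on $G_S$ that we know of is mostly concerned with the commutative, or algebraically integrable, case (cf.\ \cite{CEO}, \cite{Br}). We are not aware of a published general restriction going beyond reductivity.

\sbh{0.3}
Our first result is such a restriction.

\begin{theorem}
Let $S$ be a QCIS and let $T$ be a maximal torus of $G_S$. Then
\begin{enumerate}
\item The weights of $T$ in $V_S$ are non-zero and have multiplicity one.
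\item These weights form a single orbit under a group of automorphisms of the root datum of $G_S^0$.
\end{enumerate}
\end{theorem}

It follows (cf.\ 1.2) that the irreducible $G_S^0$-summands of $V_S$ are minuscule and are conjugate under $\Aut(G_S^0)$.

\sbh{0.4}
Our second result is a converse. We say that a group $G$, or a pair $(G,V)$, \emph{occurs} if it becomes isomorphic to $G_S$, or to $(G_S,V_S)$, after extension of scalars, for some QCIS $S$ over $k$.

\begin{theorem}\leavevmode
\begin{enumerate}
\item Let $H$ be a connected semisimple group. Let $\Omega$ be a non-empty finite set of isomorphism classes of irreducible $H$-modules whose sum is faithful. The following conditions are equivalent:
\begin{enumerate}
\item There is a QCIS $S$ and an identification $[G_S^0,G_S^0]\simeq H$ for which $\Omega$ is the set of irreducible constituents of $V_S|_H$.
\item $\Omega$ is the orbit of a minuscule representation under a subgroup of $\Aut(H)$.
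\end{enumerate}
\item Let $G\subset GL(V)$ be a closed subgroup such that $G^0\ne1$ acts irreducibly. Assume that $G$ is connected or contains the scalars. Then $(G,V)$ occurs if and only if $V$ is a minuscule $G^0$-module.
\end{enumerate}
\end{theorem}

For connected $G$, the system in (2) can be taken of a very simple form. For a polynomial $\Phi\in k[\xi_1,\dots,\xi_n]$, let $S_\Phi$ be the QCIS on $\A^n$ generated by
$$L_i=\frac{\p\Phi}{\p\xi_i}(\p_1,\dots,\p_n)-x_i,\qquad i=1,\dots,n.$$
Every non-trivial connected group with a faithful minuscule representation is the Galois group of some $S_\Phi$.

\sbh{0.5}
The two theorems answer the question of \cite{BEG} for Lie algebras and for almost simple groups (cf.\ 4.1, 4.2).

\begin{theorem}\leavevmode
\begin{enumerate}
\item A Lie algebra is of the form $\Lie G_S$ if and only if it is non-zero, reductive, and has no simple factor of type $G_2$, $F_4$ or $E_8$.
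\item A connected almost simple group occurs if and only if its center is non-trivial.
\end{enumerate}
\end{theorem}

Thus $PGL_N$ and $SO_{2\ell+1}$ never occur, while all spin groups and the simply connected groups $E_6$ and $E_7$ do. For instance (cf.\ 4.3), the commuting operators
\begin{equation}\label{E6}
\begin{aligned}
L_1&=\p_2^3+45\,\p_1^4\p_2^2-81\,\p_1^8\p_2+27\,\p_1^{12}-x_1,\\
L_2&=3\,\p_1\p_2^2+18\,\p_1^5\p_2-9\,\p_1^9-x_2
\end{aligned}
\end{equation}
form a system of rank $27$ on the plane with Galois group $E_6$.

We do not obtain the list of all $G_S$ up to isomorphism. Outside the cases of Theorems 0.4(2) and 0.5(2), we determine neither the possible component groups nor the way in which the central torus is attached to the derived group. Systems on a formal polydisc \cite[Section 4]{BEG} are not treated.

\sbh{0.6}
Theorem 0.3 is proved by reduction modulo $p$. The center of the ring of differential operators then plays the role of $\OO(T^*X)$ in 0.1, and we show that the $p$-curvature operators generate a \emph{field} whose degree is the rank of $S$. We return to characteristic zero by Katz's observation \cite{K1} that the $p$-curvature lies in the Lie algebra of the Galois group. A relation between $p$-supports and quantum integrability was conjectured by Kontsevich \cite[Section 5]{Kon}. The idea that transitivity of a monodromy action forces a Tannaka group to act in a minuscule way appears, for $D$-modules on abelian varieties, in the work of Kr\"amer \cite{Kr}.

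Theorem 0.4 uses the Airy connections of simple Lie algebras (cf.\ \cite{BDY}, \cite{KS}). These are rigid connections on the affine line. Their Galois groups were computed by Katz \cite{K2} in type $A$ and by Kamgarpour and Sage \cite{KS} in general. Theorems 2.1 and 2.2(3) below are versions of these known facts, which we prove in the form we need. Our contribution here is that in a minuscule representation the isomonodromic extension of an Airy connection is the eigenvalue problem of a QCIS. The classical limit of this statement rests on results of Ginzburg \cite{Gi}, Friedman and Morgan \cite{FM} and Panyushev \cite{Pa}. The polynomials $\Phi$ that we obtain are deformations of potentials of the kind introduced for Hermitian symmetric spaces by Lerche, Vafa and Warner \cite{LVW} (see also \cite{GP}).

\sbh{0.7}
Section 1 derives the consequences of Theorem 0.3, including all the ``only if'' assertions above.

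Section 2 describes Airy connections and states their properties.

Section 3 turns them into integrable systems and proves Theorem 0.4.

Section 4 contains the proof of Theorem 0.5 and the example \eqref{E6}.

Sections 5 and 6 are devoted to the proofs of Theorem 0.3 and of the theorems of Section 2. Two algebraic lemmas are placed in the Appendix.

\sbh{0.8 Notations}
A generic $\lambda$ is the geometric generic point of $\Lambda$. By \cite[1.3, 3.2]{BEG}, every $\lambda$ outside a countable union of proper subvarieties gives the same pair $(G_S,V_S)$, up to extension of scalars.

Differential Galois groups are understood in the Tannakian sense \cite{De}, \cite{K2}. We use the following standard facts freely. The group is not changed by extending the constants or by shrinking the variety. Restriction to a smooth connected subvariety replaces it by a closed subgroup. It is connected if the variety is an affine space. The group of an external tensor product is the image of the product of the groups of the factors.

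\section*{1. Restrictions on the Galois group}

\sbh{1.1}
An irreducible representation of a connected reductive group is \emph{minuscule} if its weights form one orbit of the Weyl group. We allow one-dimensional representations. On the level of Lie algebras, the minuscule representations are the tensor products of a character of the center with minuscule representations of the simple factors.

For a simply connected almost simple group, each character of the center is the central character of exactly one minuscule representation. The non-trivial minuscule representations are the exterior powers $\bigwedge^jk^N$ of $SL_N$, the vector representations of $Sp_{2\ell}$ and $SO_{2\ell}$, the spin and half-spin representations, the two $27$-dimensional representations of $E_6$, and the $56$-dimensional representation of $E_7$.

\sbh{1.2}
Theorem 0.3 will be proved in Section 5. It has the following consequence.

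\begin{corollary}\leavevmode
\begin{enumerate}
\item $V_S$ is a direct sum of pairwise non-isomorphic non-trivial minuscule $G_S^0$-modules. They form one orbit under a subgroup of $\Aut(G_S^0)$.
\item $G_S^0\neq1$, and every connected almost simple normal subgroup of $G_S^0$ has a non-trivial center.
\item If the rank of $S$ is prime, then $G_S^0$ is a torus or contains $SL(V_S)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Gamma$ be the group of all automorphisms of the root datum that preserve the set of weights of $V_S$. It contains the Weyl group $W$, and it is finite because $V_S$ is faithful. By Theorem 0.3(2), all weights have the same length for a $\Gamma$-invariant Euclidean metric. In an irreducible module, a weight which is as long as the highest weight is $W$-conjugate to it. Hence all summands are minuscule.

Let $\chi,\chi'$ be two highest weights, and let $\gamma\in\Gamma$ take $\chi$ to $\chi'$. Choose $w\in W$ such that $w\gamma$ preserves the positive roots. Then $w\gamma\chi=w\chi'$ is dominant, so it equals $\chi'$. Thus the stabilizer in $\Gamma$ of the set of positive roots is transitive on the highest weights. This stabilizer lifts to a group of pinned automorphisms of $G_S^0$. Together with Theorem 0.3(1), this proves (1).

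An almost simple factor acts non-trivially on some summand, hence through a non-trivial minuscule representation. By 1.1 its center acts non-trivially. This gives (2).

All summands have the same dimension. So if the rank is prime, either they are lines or there is only one of them. The only representations of prime dimension in the list of 1.1 are the standard representation of $SL_N$ and its dual. This gives (3).
\end{proof}

Restricting (1) to the derived group, we obtain the implication (a)$\Rightarrow$(b) of Theorem 0.4(1). The ``only if'' parts of Theorems 0.4(2) and 0.5 follow from (1) and (2), since the groups $G_2$, $F_4$, $E_8$ have trivial center.

\section*{2. Airy connections on the Kostant slice}

\sbh{2.1}
Let $\g$ be a pinned simple Lie algebra of rank $\ell$. Denote by $\ft$ its Cartan subalgebra, by $W$ the Weyl group, by $h$ the Coxeter number and by $\tH$ the simply connected group. Let $(e,2\rho^\vee,f)$ be the principal $\mathfrak{sl}_2$-triple, and put $\s=\g^e$. Choose a basis $e_1,\dots,e_\ell$ of $\s$, defined over $\mathbb Q$, with
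$$[\rho^\vee,e_i]=(d_i-1)e_i,\qquad 2=d_1\le\dots\le d_{\ell-1}<d_\ell=h .$$
Thus $e_\ell$ is a highest root vector, and $d_i+d_{\ell+1-i}=h+2$. Let $s_1,\dots,s_\ell$ be the corresponding coordinates on $\s$. Put
$$z=s_\ell,\qquad a(s)=f+\sum s_ie_i,\qquad a_0=f+e_\ell .$$
By Kostant \cite{Kos}, every $a(s)$ is regular, the map $s\mapsto a(s)$ identifies $\s$ with $\ft/W$, and $f+ze_\ell$ is regular semisimple for $z\ne0$.

\begin{theorem}
There is a unique flat connection $\nabla=d+\sum B_i\,ds_i$ on $\s$ with $B_i\in\OO(\s)\otimes\g$ and $B_\ell=a$.
\end{theorem}

The proof is given in 6.1. For a $\g$-module $V$ we denote by $\Ai_V$ the $D(\s)$-module $\OO(\s)\otimes V$ defined by $\nabla$. The Galois group of $\nabla$ is a closed subgroup of $\tH$, and that of $\Ai_V$ is its image in $GL(V)$.

\sbh{2.2}
Let now $V$ be minuscule, with highest weight $\omega$ and highest vector $v$. Let $W_\omega\subset W$ be the stabilizer of $\omega$. We filter $D(\s)$ and $\Ai_V$ by setting
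$$\deg s_i=d_i,\qquad \deg \p/\p s_i=h+1-d_i,\qquad \deg V_\mu=\langle\omega-\mu,\rho^\vee\rangle ,$$
where $V_\mu$ is a weight space. Then $\gr D(\s)=\OO(T^*\s)$.

Let $\s_\omega\subset\s$ be the image of the differential at the origin of the map $\ft/W_\omega\to\ft/W=\s$. A subspace $U\subset\s$ is called \emph{admissible} if it is a graded complement to $\s_\omega$. To such a subspace we attach the commutative algebra
$$\PP_U=\OO(\s/U)\otimes\Sym(U)\subset D(\s),$$
where vectors of $U$ are regarded as constant vector fields.

Fix a number field $k_1\subset k$ over which the centralizer of $a_0$ is split. We call $c\in\s$ \emph{general} if the monomials of degree $\le h$ in its coordinates $c_1,\dots,c_{\ell-1}$ are linearly independent over $k_1$. Such points exist over any $k$: take $c_i$ algebraic of degree $>h$ over $k_1(c_1,\dots,c_{i-1})$.

\begin{theorem}
Let $V$ be minuscule and let $U$ be admissible.
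\begin{enumerate}
\item $\Ai_V$ is a filtered $D(\s)$-module, and $\gr\Ai_V$ is generated by $v$. The quotient of $\gr D(\s)$ by the annihilator of $v$ is isomorphic to $k[\ft]^{W_\omega}$ as a graded $\OO(\s)$-algebra.
\item The map $\PP_U\to\Ai_V$, $P\mapsto Pv$, is an isomorphism of filtered spaces.
\item If $V$ is non-trivial and $c$ is general, the restriction of $\nabla$ to $c+U$ has Galois group $\tH$.
\end{enumerate}
\end{theorem}

The proof is given in 6.2 and 6.3. By (3), the Galois group of $\nabla$ itself is $\tH$ whenever $\g$ is not of type $G_2$, $F_4$ or $E_8$.

\sbh{2.3 Symmetries}
Put $B=\sum B_i\,ds_i$. A \emph{symmetry} of $\nabla$ is a pair $(\gamma,u)\in GL(\s)\times\Aut(\g)$ with $\gamma^*B=u(B)$. For such a pair, $\gamma^*\Ai_V=\Ai_{V\circ u}$.

Let $\sigma$ be a pinned automorphism of $\g$. Then $\sigma e_\ell=\epsilon e_\ell$ with $\epsilon=\pm1$, and $\epsilon=1$ unless $\g$ has type $A_{2m}$.

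\begin{lemma}
Let $t^{h+1}=\epsilon$. Put $u=\sigma\circ\Ad\rho^\vee(t)$ and $\gamma=t\,u|_\s$. Then $(\gamma,u)$ is a symmetry of $\nabla$.
\end{lemma}

\begin{proof}
We have $u(a(s))=t^{-1}a(\gamma s)$ and $\gamma e_\ell=t^{-1}e_\ell$. So the flat connections $d+\gamma^*B$ and $d+u(B)$ have the same $dz$-component. They coincide by the uniqueness in Theorem 2.1.
\end{proof}

For semisimple $\g$ we define $\s$ and $\nabla$ by taking the product over the simple factors, choosing matching vectors $e_\ell$ in isomorphic factors. An admissible subspace is, by definition, a sum of admissible subspaces for the factors. Theorem 2.2(2) remains true. If there is no factor $G_2$, $F_4$ or $E_8$, the Galois group of $\nabla$ is again $\tH$. The symmetries of the lemma and the permutations of isomorphic factors generate a \emph{finite} group of symmetries which maps onto $\Out(\g)$.

\section*{3. Construction of integrable systems}

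\sbh{3.1}
Let $Y$ be a smooth connected affine variety with \'etale coordinates $y_1,\dots,y_m$, where $m\ge0$. Put $X=\A^n\times Y$ and $\PP=\OO(Y)[\p_{x_1},\dots,\p_{x_n}]$. Let $\BB$ be an $\OO$-coherent $D(X)$-module which is free over $\PP$ with one generator $v$. Define $f_i,g_j\in\PP$ by
$$x_iv=f_iv,\qquad \p_{y_j}v=g_jv .$$

\begin{lemma}
The operators $L_i=f_i-x_i$ and $L'_j=\p_{y_j}-g_j$ form a QCIS on $X$ with $\Lambda=\A^n\times\A^m$, and
$$\MM_{(\lambda,\mu)}\simeq\tau_\lambda^*\BB\otimes e^{\mu\cdot y}.$$
Here $\tau_\lambda(x,y)=(x+\lambda,y)$, and $e^{\mu\cdot y}$ is the rank one module generated by this function. If $m=0$, the system is of the form $S_\Phi$.
\end{lemma}

\begin{proof}
The commutator of two of these operators lies in $\PP$ and kills $v$, so it is zero. The monomials in $x_i,\p_{y_j}$ form a basis of $D(X)$ as a left $\PP$-module. By triangularity, so do the monomials in $L_i,L'_j$. Hence these operators are algebraically independent, and $\MM_{(0,0)}\to\BB$ is an isomorphism. Translating by $\lambda$ and twisting by $e^{\mu\cdot y}$ replaces the relations $L_i$, $L_j'$ by $L_i-\lambda_i$, $L'_j-\mu_j$. Finally, for $m=0$ the relations $[L_i,L_j]=0$ say that the form $\sum f_i(\xi)\,d\xi_i$ is closed, hence equal to some $d\Phi$.
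\end{proof}

\sbh{3.2 Proof of Theorem 0.4(2) for connected $G$}
Let $V$ be minuscule. Put $H=[G,G]$, so that $G=H$ or $G=\Gm H$. Write $\Lie H=\bigoplus\g_a$ with $\g_a$ simple, and $V=\bigotimes V_a$ with $V_a$ non-trivial minuscule.

For each $a$, restrict $\Ai_{V_a}$ to $c_a+U_a$, with $c_a$ general and $U_a$ admissible. By Theorem 2.2(2) the restriction is free of rank one over $\Sym(U_a)$. By Lemma 3.1 its translates are the modules $\MM_\lambda$ of a system $S_{\Phi_a}$. By Theorem 2.2(3), the Galois group of this system is the image of $\tH_a$ in $GL(V_a)$.

Put $\Phi=\sum\Phi_a$, a sum of polynomials in disjoint sets of variables. Then $S_\Phi$ realizes $(H,V)$. The system $S_{\xi_0^2/2}$ has rank one, eigenfunction $e^{(x_0+\lambda)^2/2}$ and group $\Gm$. Hence $S_{\Phi+\xi_0^2/2}$ realizes $(\Gm H,V)$.
\qed

\sbh{3.3 Proof of Theorem 0.4(2) for $G$ containing the scalars}
Put $H=[G^0,G^0]$ and $\g=\Lie H$. The pinned automorphisms of $\g$ that fix $\omega$ act on $V$ fixing $v$. By Schur's lemma, the normalizer of $H$ in $GL(V)$ is the semidirect product of $\Gm H$ with the group of these automorphisms. Hence $G=\Gm H\rtimes\Gamma$ for a subgroup $\Gamma$ of the latter group.

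In type $A_{2m}$ the diagram involution fixes no non-zero minuscule weight. So the stabilizer in $\Gamma$ of a simple factor fixes its highest root vector, and we may choose the vectors $e_\ell$ of the factors so that $\Gamma$ permutes them. By Lemma 2.3 with $t=1$, the connection $\nabla$ and the module $\Ai_V$ are then $\Gamma$-equivariant. The subspace $\s_\omega$ is $\Gamma$-stable, and we choose a $\Gamma$-stable admissible $U$.

Let $k[\Gamma]$ be the regular representation. Choose a $\Gamma$-stable affine open set $\widetilde Y\subset\s_\omega\times k[\Gamma]$ on which $\Gamma$ acts freely. Put
$$\widetilde X=U\times\widetilde Y\subset\s\times k[\Gamma],\qquad X=\widetilde X/\Gamma,\qquad Y=\widetilde Y/\Gamma .$$
After shrinking $Y$, it has \'etale coordinates and the vector bundle $X\to Y$ is trivial. The pull-back of $\Ai_V$ to $\widetilde X$ is free over $\OO(\widetilde Y)\otimes\Sym(U)$ on the invariant vector $v$. It therefore descends to a module $\BB$ on $X$ satisfying the assumptions of 3.1.

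The module $\BB$ is associated with a flat $\tH\rtimes\Gamma$-bundle. The Galois group of this bundle contains $\tH$, as one sees by pulling back to $\widetilde X$. It maps onto $\Gamma$ because $\widetilde X$ is connected. So the Galois group of $\BB$ is $H\Gamma$.

Since $\dim Y>0$, the module $e^{\mu\cdot y}$ has group $\Gm$ for generic $\mu$. The groups $H\Gamma$ and $\Gm$ have no non-trivial common quotient, so $\tau^*_\lambda\BB\oplus e^{\mu\cdot y}$ has group $H\Gamma\times\Gm$. Hence the system of Lemma 3.1 has group $\Gm H\Gamma=G$.
\qed

\sbh{3.4 Proof of Theorem 0.4(1)}
It remains to prove (b)$\Rightarrow$(a). If $H=1$, take the operator $\p$ on $\A^1$. Otherwise put $\g=\Lie H$ and choose $V\in\Omega$. As the sum of the members of $\Omega$ is faithful, $\g$ has no factor $G_2$, $F_4$ or $E_8$. So $\nabla$ has Galois group $\tH$. By 2.3 there is a finite group $\Gamma\subset GL(\s)$ such that the modules $\gamma^*\Ai_V$, $\gamma\in\Gamma$, are exactly the modules $\Ai_{V'}$, $V'\in\Omega$, possibly with repetitions.

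Apply Lemma 3.1 to $\Ai_V$ on $\s=U\times\s_\omega$. We get a QCIS $L_1,\dots,L_\ell\in D(\s)$, where $\ell=\dim\s$. Its module at $\nu\in\A^\ell$ is $\tau_\nu^*\Ai_V$ twisted by a module of rank one. Here $\tau_\nu$ is a translation of $\s$ depending linearly on $\nu$. We shall add parameters so that $\Gamma$ acts on the space of eigenvalues.

Let $\EE$ be the vector space of affine-linear maps $\alpha:\s\to\s$. Let $\Delta\in\OO(\EE)$ be the $|\Gamma|$-th power of the determinant of the linear part. Put
$$\widetilde\Lambda=\{(\alpha,\nu)\in\EE\times\A^\ell:\ \Delta(\alpha)\neq0\}.$$
The assignment $\nu_i\mapsto\alpha^*L_i$ defines an embedding of $\OO(\EE)$-algebras
$$\widetilde\theta:\OO(\widetilde\Lambda)\to D(\s)\otimes\OO(\EE)[\Delta^{-1}].$$
Use $\beta=\tau_\nu\circ\alpha$ and $\nu$ as coordinates on $\widetilde\Lambda$, and let $\Gamma$ act by $(\beta,\nu)\mapsto(\gamma\beta,\nu)$. This action is free and preserves $\Delta$.

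Choose finitely many generators of $\OO(\widetilde\Lambda)^\Gamma$. Multiply them by powers of $\Delta$ so that $\widetilde\theta$ maps them to $D(\s)\otimes\OO(\EE)$. Together with $\Delta$ they generate an algebra $A$ with $A[\Delta^{-1}]=\OO(\widetilde\Lambda)^\Gamma$. Identify $\OO(\EE)$ with the operators with constant coefficients on the dual space $\EE^*$. Then $\widetilde\theta|_A$ is a QCIS $S$ on $X=\s\times\EE^*$.

For a point $\lambda$ of $\Spec A$ with $\Delta(\lambda)\ne0$, the module $\MM_\lambda$ is the direct sum of the fibers of $D(X)\otimes_{\OO(\EE)}\OO(\EE)[\Delta^{-1}]$ at the $|\Gamma|$ points of $\widetilde\Lambda$ above $\lambda$. The fiber at $(\beta,\nu)$ is the pull-back of $\beta^*\Ai_V$ to $X$, twisted by a module of rank one. Thus
$$\MM_\lambda\simeq\bigoplus_{\gamma\in\Gamma}\beta^*\gamma^*\Ai_V\otimes\mathcal N_\gamma,$$
where the $\mathcal N_\gamma$ are connections of rank one on the affine space $X$.

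The joint Galois group of $\beta^*\nabla$ and of the $\mathcal N_\gamma$ is a connected subgroup of $\tH\times\Gm^{|\Gamma|}$ which maps onto $\tH$. Its derived group is therefore $\tH\times1$. It follows that $G_S$ is connected, and that its derived group is the image of $\tH$ in a representation whose set of constituents is $\Omega$. This image is $H$.
\qed

\section*{4. Examples and applications}

\sbh{4.1 Lie algebras}
We prove the ``if'' part of Theorem 0.5(1). By 3.2, every non-zero semisimple Lie algebra without factors $G_2$, $F_4$, $E_8$ is of the form $\Lie G_S$. Using external products, it suffices to realize a torus of any dimension $d\ge1$.

Take $L=P(\p)$ on $\A^1$, where $P$ is a general polynomial of degree $d$. The roots $\zeta_1,\dots,\zeta_d$ of $P(\zeta)=\lambda$ have Galois group $S_d$ over $k(\lambda)$, and their sum is non-zero. The $\mathbb Q$-linear relations among them form an $S_d$-submodule of $\mathbb Q^d$. It contains neither $(1,\dots,1)$ nor $(1,-1,0,\dots,0)$, so it is zero. Hence $\MM_\lambda=\bigoplus e^{\zeta_ix}$ has Galois group $\Gm^d$.
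\qed

\sbh{4.2 Almost simple groups}
We prove the ``if'' part of Theorem 0.5(2). If the center of $G$ is cyclic and non-trivial, a faithful character of it corresponds by 1.1 to a faithful minuscule representation, and 3.2 applies. The only other case is $G=Spin_{2\ell}$ with $\ell\ge4$ even.

Let $V$ be a half-spin representation, and let $\sigma$ be the pinned involution exchanging it with the other one, $V'$. In standard coordinates $t_1,\dots,t_\ell$ on $\ft$, the algebra $k[\ft]^{W_\omega}$ consists of the symmetric polynomials. The algebra $k[\ft]^W$ is generated by the $\sigma$-even power sums $p_2,p_4,\dots,p_{2\ell-2}$ and the $\sigma$-odd product $t_1\cdots t_\ell$.

Choose the $e_i$ to be eigenvectors of $\sigma$. Exactly one coordinate $s'$ on $\s$ is odd, and it is a multiple of $t_1\cdots t_\ell$. There is one more coordinate $s''$ of degree $\ell$, which is a non-zero multiple of $p_\ell$ modulo decomposable elements. Let $e',e''$ be the corresponding basis vectors. By Newton's formula, $s''-\kappa s'$ is decomposable in $k[\ft]^{W_\omega}$ for some $\kappa\ne0$. Hence $\s_\omega$ is spanned by $e'+\kappa e''$ and the $e_i$ with $d_i<\ell$. The span $U$ of $e''$ and the $e_i$ with $d_i>\ell$ is therefore admissible.

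Denote the coordinates on $U$ by $x_1=s'',x_2,\dots,x_n$. They have degree $<2\ell$. So Theorem 2.2(1),(2) gives
$$x_iv=(f_i+s'g_i)v,\qquad g_1=\kappa,$$
where $f_i,g_i\in\PP_U$ do not involve $s'$. Give the coordinates of degree $<\ell$ their values at a general point $c$, and put $K_i=f_i-x_i\in D(\A^n)$. By Lemma 3.1 the operators $K_i+\mu g_i$ commute for every $\mu\in k$. Hence $[K_i,K_j]=0$ and $[K_i,g_j]=[K_j,g_i]$; in particular $[K_1,g_j]=0$. It follows that the operators
$$L_1=-K_1/\kappa,\qquad L_i=K_i+g_iL_1\quad(i\ge2)$$
commute.

The left ideal generated by the $L_i-\lambda_i$ is also generated by $K_1+\lambda_1g_1$ and the $K_i+\lambda_1g_i-\lambda_i$, $i\ge2$. The quotient by this ideal is thus $\iota_\lambda^*\Ai_V$. Here $\iota_\lambda(x)\in\s$ is the point with $s'=\lambda_1$, with $U$-coordinates $(x_1,x_2+\lambda_2,\dots,x_n+\lambda_n)$, and with the remaining coordinates equal to those of $c$. All these quotients are non-zero, so the $L_i$ are algebraically independent.

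Changing the sign of $\lambda_1$ replaces $\iota_\lambda$ by $\sigma\circ\iota_\lambda$. By Lemma 2.3, the generic eigenvalue problem of the system $L_1^2,L_2,\dots,L_n$ is therefore $\iota_\lambda^*\Ai_{V\oplus V'}$. As $\lambda_1$ is transcendental over $k$, the image of $\iota_\lambda$ is a coset of $U$ containing a general point. The representation $V\oplus V'$ of $Spin_{2\ell}$ is faithful. So the Galois group is $Spin_{2\ell}$, by Theorem 2.2(3) applied over the algebraic closure of $k(\lambda)$.
\qed

\sbh{4.3 The number of variables; the group $E_6$}
Let $\g$ be simple, and let $P_\omega\subset\tH$ be the parabolic subgroup attached to $\omega$. The quotient of $k[\ft]^{W_\omega}$ by the ideal of the origin in $\s$ is the cohomology ring $H^*(\tH/P_\omega)$. Its embedding dimension is $\ell-\dim\s_\omega=\dim U$. Hence, by Theorem 2.2(2), a homogeneous basis of $U$ gives a minimal system of generators of this ring. In particular, the construction of 3.2 uses $\min(j,N-j)$ variables for $\bigwedge^jk^N$, two variables for $E_6$ and three for $E_7$.

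Let $\g=E_6$. The generators have degrees $1$ and $4$, so $U=\langle e_6,e_5\rangle$ with $d_6=12$, $d_5=9$. Restrict $\Ai_V$ to $U$ itself. By Lemma 3.1 we obtain a system $S_\Phi$. The module $\Ai_V$ is graded modulo $h+1=13$ (cf.\ 6.1). Hence $\Phi(\xi,\eta)$ can be taken homogeneous of degree $13$, where $\deg\xi=1$ and $\deg\eta=4$:
$$\Phi=\xi^{13}g(\eta/\xi^4),\qquad g(t)=g_3t^3+g_2t^2+g_1t+g_0 .$$

The Galois group is still the simply connected group $E_6$. Indeed, apply the proof in 6.3 with $c=e_5$. We only have to check that no non-zero character vanishes on both $a_0$ and $\tau_9=\bar e_5$. These are eigenvectors of the Coxeter element $\Ad\rho^\vee(\zeta)$, where $\zeta$ is a primitive $12$th root of unity. Their eigenvalues have orders $12$ and $3$. The characteristic polynomial of the Coxeter element is the product of the $12$th and the $3$rd cyclotomic polynomials, and the claim follows.

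Let us find $g$. Let $b$ be the value at $s=e_6$ of the leading term $b_5$ of $B_5$ (cf.\ 6.1). The equations $\Phi_\xi=1$, $\Phi_\eta=0$ define the joint spectrum of $a_0$ and $b$ on $V$. These operators commute, are semisimple, and have a cyclic vector. So there are $27$ distinct solutions, one for each weight.

The pinned involution fixes $a_0$ and takes $b$ to $-b$. Thus $a_0$ lies in a Cartan subalgebra of $F_4$, and $b$ lies in its orthogonal complement in the centralizer of $a_0$. Recall the decomposition $27=1+1+1+8+8+8$ under $D_4\subset F_4$. The three weights of the one-dimensional summands vanish on $a_0$. If they take the values $\eta_1,\eta_2,\eta_3$ on $b$, then every other weight takes one of the values $-\eta_j/2$.

The solutions with $\xi=0$ are given by $g_3\eta^3=1$, so $g_3\neq0$ and they are these three weights. The other $24$ solutions satisfy
$$\eta=t\xi^4,\qquad g'(t)=0,\qquad 13\,g(t)\,\xi^{12}=1,\qquad g_3\eta^3=-1/8 .$$
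Consequently $g'$ has two distinct roots and divides $13g+8g_3t^3$. Rescale so that $g_3=1$. The divisibility gives $g_1=-g_2^2/9$ and $13g_0=g_2^3/27$. Since the roots are distinct, $g_2\ne0$, and a further rescaling makes $g_2=9$. We get
$$\Phi=\xi\eta^3+9\,\xi^5\eta^2-9\,\xi^9\eta+\tfrac{27}{13}\,\xi^{13},$$
which is the system \eqref{E6}.

\section*{5. Proof of the theorem on weights}

\sbh{5.1}
The following setting makes sense in any characteristic. Let $\kappa$ be an algebraically closed field. Let $F$ be a finitely generated extension of $\kappa$ with a separating transcendence basis $x_1,\dots,x_n$. Let $\DD=F[\p_1,\dots,\p_n]$ be the skew polynomial ring with $[\p_i,\varphi]=\p\varphi/\p x_i$. It has no zero divisors.

Let $A$ be a finitely generated commutative $\kappa$-domain of dimension $n$, and let $\theta:A\to\DD$ be a homomorphism of $\kappa$-algebras. The domain $R=F\otimes_\kappa A$ acts on $\DD$ by
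$$(\varphi\otimes g)\cdot P=\varphi\,P\,\theta(g).$$
Let $E$ be the field of fractions of $R$, and put $M=E\otimes_R\DD$. Left multiplication by $\p_i$ extends by the Leibniz rule to commuting operators $\nabla_i$ on $M$.

If $\kappa$ has characteristic $p$, the derivations $(\p/\p x_i)^p$ vanish. So the $p$-curvature operators $\psi_i=\nabla_i^p$ are $E$-linear.

\begin{theorem}
Suppose that $\kappa$ has characteristic $p>0$, and that $r=\dim_EM$ is finite and not divisible by $p$. Then $E[\psi_1,\dots,\psi_n]\subset\End_E(M)$ is a field of degree $r$ over $E$, and all $\psi_i$ are non-zero.
\end{theorem}

\begin{proof}
The subring $Z=F^p[\p_1^p,\dots,\p_n^p]$ is central in $\DD$, and $\DD$ is free of rank $p^{2n}$ over it. Let $C$ be the field of fractions of $Z$. Then $Q=C\otimes_Z\DD$ is a finite-dimensional $C$-algebra without zero divisors, i.e.\ a division algebra.

Let $\BB\subset\End_C(Q)$ be the $C$-algebra generated by the left multiplications by $F$ and the right multiplications by $\theta(A)$. It is commutative and finite-dimensional. The right multiplications alone generate a $C$-algebra isomorphic to a commutative subalgebra of $Q$, hence a field. This field contains the $p$-th power of every element of $\BB$, because $F^p\subset C$. So every element of $\BB$ is invertible or nilpotent, and $\BB$ is local. Let $\BB_0$ be its residue field.

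Since $M\ne0$, Lemma A.1 shows that non-zero elements of $R$ act injectively on $\DD$, and hence on $Q$. They are therefore invertible in $\BB$. Thus $E\subset\BB$, and $M=E\cdot\DD\subset Q$. A non-zero element of $Z$ acts on $M$ by an injective $E$-linear map, which is bijective because $r<\infty$. It follows that $M=Q$.

Let $m$ be the length of $Q$ as a $\BB$-module. Computing the dimension of $Q$ over the two subfields $C$ and $E$ of $\BB$, we get
$$p^{2n}=m\,[\BB_0:C],\qquad r=m\,[\BB_0:E].$$
As $p\nmid r$, we have $m=1$. So $Q$ is a faithful simple $\BB$-module. Hence $\BB$ is a field, and $[\BB:E]=r$.

Finally, $\psi_i$ is multiplication by $\p_i^p\in C$, which is non-zero. The algebra $E[\psi_1,\dots,\psi_n]$ is a subfield of $\BB$ containing $Z$ and $R$, so it equals $\BB$.
\end{proof}

\sbh{5.2}
We now prove Theorem 0.3. Shrink $X$ so that it has \'etale coordinates, and use the notation of 5.1 with $\kappa=k$, $F=k(X)$ and $A=\OO(\Lambda)$. Then $M$ is the generic fiber of the family $\MM_\lambda$ on $X\times\Lambda$, and $r=\dim_EM>0$ is the rank of $S$.

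The pair $(G_S,V_S)$ is defined over $k(\Lambda)$ \cite[3.2]{BEG}. By Chevalley's theorem, $G_S$ is the stabilizer of a line in $\mathsf T(V_S)$, where $\mathsf T(V)$ is a finite direct sum of spaces $V^{\otimes i}\otimes V^{*\otimes j}$. This line corresponds to a line $N\subset\mathsf T(M)$ stable under all $\nabla_i$. Let $\mathbf G\subset GL(M)$ be the stabilizer of $N$.

Any two fiber functors of a Tannakian category become isomorphic over an algebraically closed field \cite{De}. Hence $(\mathbf G,M)$ and $(G_S,V_S)$ are isomorphic over $\overline E$. In particular, $\mathbf G^0$ is reductive by \cite[Theorem 3.3]{BEG}.

\sbh{5.3}
Let us spread these objects out. Choose a finitely generated subring $k_0\subset k$ containing $1/r$, and flat models $X_0,\Lambda_0$ of $X,\Lambda$ over $k_0$. We may assume that their fibers are geometrically integral of dimension $n$, that $X_0$ is \'etale over $\A^n_{k_0}$, and that $\theta$ maps $\OO(\Lambda_0)$ to $D_0=\OO(X_0)[\p_1,\dots,\p_n]$. Put $R_0=\OO(X_0\times_{k_0}\Lambda_0)$.

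By Lemma A.1, $D_0\subset M$. Choose a basis $P_1,\dots,P_r$ of $M$ inside $D_0$. After enlarging $k_0$, the coordinates of $1$ and of all $\p_iP_j$ lie in $R_0[q^{-1}]$ for some non-zero $q\in R_0$. Then $\bigoplus_jR_0[q^{-1}]P_j$ contains $1$ and is stable under the $\nabla_i$, so it equals $D_0[q^{-1}]$. Thus $D_0$ defines a free module $\mathcal V$ of rank $r$ on $\mathcal U=\Spec R_0[q^{-1}]$.

After enlarging $k_0$ and shrinking $\mathcal U$, the line $N$ extends to a $\nabla$-stable line subbundle $\mathcal N\subset\mathsf T(\mathcal V)$. Let $\mathcal G\subset GL(\mathcal V)$ be its scheme-theoretic stabilizer. Over a finite extension of the function field of $\mathcal U$, the generic fiber of $\mathcal G$ is a disjoint union of translates of a split reductive group, and $\mathcal V$ has a basis of weight vectors. This description extends over a finite \'etale cover of a dense open subset of $\mathcal U$. Shrinking $\mathcal U$ again, we obtain:
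\begin{itemize}
\item[$(*)$] Every geometric fiber of $\mathcal G$ is smooth. Its identity component is reductive, with the root datum of $G_S^0$. Its weights on the fiber of $\mathcal V$, with their multiplicities, are those of $V_S$.
\end{itemize}

\sbh{5.4}
Take a closed point of $\mathcal U$, and let $\kappa$ be an algebraic closure of its residue field. It has a characteristic $p>0$ which does not divide $r$. The fiber $\mathcal U_\kappa$ is a non-empty open subset of $X_\kappa\times\Lambda_\kappa$. Let $E'$ be its function field, and let $M'$, $N'$, $G'$ be the fibers of $\mathcal V$, $\mathcal N$, $\mathcal G$ over $\Spec E'$.

Since $M'=D_0\otimes_{R_0}E'$, this is the module attached in 5.1 to $\kappa(X_\kappa)$ and $\OO(\Lambda_\kappa)$. By Theorem 5.1, its $p$-curvature operators $\psi_i$ are non-zero and generate a field of degree $r$ over $E'$. This field is separable over $E'$, because $p\nmid r$.

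We claim that $\psi_i\in\Lie G'$ (cf.\ \cite{K1}). By the Leibniz rule in characteristic $p$, the $p$-curvature of $\mathsf T(M')$ is the action of $\psi_i\in\mathfrak{gl}(M')$. It preserves $N'$, because $\nabla_i$ does. The stabilizer of $N'$ in $\mathfrak{gl}(M')$ is $\Lie G'$, which proves the claim.

By Lemma A.2, the group $G'$ has a maximal torus $T'$ defined over $E'$ whose weights in $M'$ are non-zero, have multiplicity one, and form one orbit of the absolute Galois group of $E'$. This Galois group acts on the characters of $T'$ by automorphisms of the root datum. By $(*)$, Theorem 0.3 follows.
\qed

\section*{6. Proof of the theorems on Airy connections}

\sbh{6.1}
We keep the notation of 2.1 and write $\OO=\OO(\s)$. Grade $\OO\otimes\g$ by $\deg s_i=d_i$, and $\deg y=-j$ if $[\rho^\vee,y]=jy$. The degrees are bounded below, $\ad a$ has degree $1$, and $\p_z$ has degree $-h$.

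Let $P_i$ be the invariant polynomial on $\g$ with $P_i(a(s))=s_i$. Let $q_i=(\grad P_i)(a)\in\OO\otimes\g$, the gradient being taken for the Killing form $(\ ,\ )$. Then
$$[a,q_i]=0,\qquad (q_i,e_j)=\delta_{ij},\qquad\deg q_i=d_i-1 .$$
Since $a(s)$ is regular for all $s$, the kernel $\fj$ of $\ad a$ is a commutative Lie algebra with $\OO$-basis $q_1,\dots,q_\ell$. For the same reason, the image of $\ad a$ is the kernel of the projection
$$\pi:\OO\otimes\g\to\OO\otimes\s,\qquad \pi(y)=\sum(y,q_j)\,e_j .$$

\begin{lemma}
The map $\delta=\pi\circ\p_z:\fj\to\OO\otimes\s$ is bijective. The values at $s=0$ of the elements $b_i=\delta^{-1}(e_i)$ form a basis of $\g^f$.
\end{lemma}

\begin{proof}
The map $\delta$ is a homogeneous map of free graded modules over $k[s_1,\dots,s_{\ell-1}]$, both bounded below. By Nakayama's lemma we may put $s_1=\dots=s_{\ell-1}=0$, so that $a=f+ze_\ell$.

Let $b\in\fj$ be homogeneous of degree $m$; necessarily $m\ge1$. Euler's formula gives $hz\,\p_zb=mb+[\rho^\vee,b]$. Since $([\rho^\vee,b],q_j)=(\rho^\vee,[b,q_j])=0$, we get
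$$hz\,\delta(b)=m\,\pi(b).$$
For $z\ne0$ the element $a$ is semisimple, so $\pi$ is injective on $\fj$. Hence $\delta$ is injective.

The source is free over $k[z]$ on generators of degrees $d_i-1$, and the target on generators of degrees $1-d_i$. As $d_i+d_{\ell+1-i}=h+2$, their Hilbert series agree after the shift by $h$. So $\delta$ is bijective. In particular, it maps the part of $\fj$ of degree $<h$, which is the span of the $q_i$, onto the part of the target of negative degree, which is $\s$. The $q_i(0)$ form a basis of $\g^f$, and this gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
We show that $\nabla_z=\p_z+\ad a$ is bijective on $\OO\otimes\g$.

Suppose that $\nabla_zy=0$ with $y\neq0$. Let $b$ be the top component of $y$, of degree $m$, and let $b'$ be its component of degree $m-h-1$. Then $[a,b]=0$ and $\p_zb+[a,b']=0$. So $b\in\fj$ and $\delta(b)=0$, a contradiction.

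Next let $y$ be homogeneous of degree $m$. Put $b=\delta^{-1}\pi(y)$, and choose $b'$ of degree $m-1$ with $[a,b']=y-\p_zb$. Then $y-\nabla_z(b+b')=-\p_zb'$ is homogeneous of degree $m-h-1$. Surjectivity follows by induction on $m$.

The condition $[\nabla_z,\p/\p s_i+B_i]=0$ reads $\nabla_zB_i=e_i$. It determines $B_i$ uniquely, and it gives $B_\ell=a$. By the Jacobi identity the other components of the curvature are killed by $\nabla_z$, so they vanish.
\end{proof}

The construction shows that the top component of $B_i$ is $b_i$, of degree $h+1-d_i$. The degrees of the other components are congruent to this one modulo $h+1$.

\sbh{6.2 Proof of Theorem 2.2(1),(2)}
We use two known facts about a minuscule module $V$.
\begin{itemize}
\item[(i)] $V$ is generated by $v$ under the action of $\g^f$ (\cite[Proposition 1.8.1]{Gi}; see also \cite{Gr}).
\item[(ii)] The graded spaces $k[\ft]^W\otimes V$ and $k[\ft]^{W_\omega}$ have the same Hilbert series (\cite[Section 3]{Pa}; see also \cite{FM}).
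\end{itemize}

By 6.1 the module $\Ai_V$ is filtered. Write $\gr D(\s)=k[s,\xi]$. Then $\gr\Ai_V=\OO\otimes V$, with $\xi_i$ acting by $b_i$. By (i), Lemma 6.1 and Nakayama's lemma, $\gr\Ai_V$ is generated by $v$. Let $J\subset k[s,\xi]$ be its annihilator.

Each $b_i$ is an $\OO$-linear combination of the $q_j$. So $b_i=\beta_i(a)$ for an equivariant polynomial map $\beta_i:\g\to\g$, homogeneous of degree $\deg b_i$, which takes $\ft$ to $\ft$. A polynomial $\varphi(s,\xi)$ lies in $J$ if and only if the equivariant map
$$\g\to\End V,\qquad y\mapsto\varphi\bigl(P(y),\beta(y)\bigr),$$
vanishes on $f+\s$. The conjugates of $f+\s$ are dense in $\g$, and so are those of $\ft$. Hence this is equivalent to vanishing on $\ft$. There the map takes diagonal values. As all weights are $W$-conjugate, it vanishes if and only if its eigenvalue on $v$ does. Thus
$$s_i\mapsto P_i|_\ft,\qquad \xi_i\mapsto\omega\circ\beta_i|_\ft$$
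defines a graded embedding $k[s,\xi]/J\to k[\ft]^{W_\omega}$. By (ii) it is an isomorphism. This proves (1).

Since $W_\omega$ is a reflection group, the subscheme $\mathcal L\subset T^*\s$ defined by $J$ is an affine space of dimension $\ell$. As $v$ generates $\gr\Ai_V$, the ideal $J$ is the associated graded of the left ideal of $D(\s)$ annihilating $v$. So $J$ is closed under the Poisson bracket, and $\mathcal L$ is Lagrangian.

Let $\mathcal T\subset\s\oplus\s^*$ be the tangent space to $\mathcal L$ at the origin. Its projection to $\s$ is $\s_\omega$. Since $\mathcal T$ is Lagrangian, $\mathcal T\cap\s^*$ is the annihilator of $\s_\omega$. We claim that the natural map
$$\mathcal T\to\s/U\oplus U^*$$
is injective. Indeed, if $(s,\xi)$ is in the kernel, then $s\in U\cap\s_\omega=0$. So $\xi$ vanishes on both $\s_\omega$ and $U$, and $\xi=0$.

All degrees are positive, so it follows that $\gr\PP_U\to k[s,\xi]/J$ is surjective. Both sides are polynomial rings in $\ell$ variables, hence this map is an isomorphism. This proves (2).
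\qed

\sbh{6.3 Proof of Theorem 2.2(3)}
Let $G\subset\tH$ be the Galois group of $\nabla$ on $c+U$. It is connected.

By part (2) and Lemma 3.1, the restriction of $\Ai_V$ to $c+U$ is a polynomial ring $k[\xi_1,\dots,\xi_n]$, on which $\p_i$ acts as $\xi_i$ and $x_i$ acts as $\p\Phi/\p\xi_i-\p/\p\xi_i$. A submodule is an ideal stable under all $\p/\p\xi_i$, so the module is simple. Hence $G$ acts irreducibly on $V$. As the kernel of $\tH\to GL(V)$ is finite, $G$ is reductive. Its center acts on $V$ by scalars, and is therefore central in $\tH$.

By the theorem of Borel and de Siebenthal, a connected reductive subgroup of maximal rank is the identity component of the centralizer of its center. So it suffices to show that $G$ contains a torus of dimension $\ell$.

The vector $fv\ne0$ has degree $1$, and $\p_z$ is the only generator of $D(\s)$ of this degree. Hence $e_\ell\in U$ by part (2). Thus $G$ contains the local Galois group at $z=\infty$ of the restriction of $\nabla$ to the line $c+ke_\ell$.

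Put $z=u^h$. Conjugation by $\rho^\vee(u)^{-1}$ takes $hz\nabla_z$ to
$$u\p_u+\rho^\vee+hu^{h+1}\Bigl(a_0+\sum_{i<\ell}c_iu^{-d_i}e_i\Bigr).$$
Let $\ft_0$ be the centralizer of $a_0$, and let $y\mapsto\bar y$ be the projection $\g\to\ft_0$ along $[a_0,\g]$. Successive gauge transformations $\exp(y_du^{-d})$, with $y_d\in[a_0,\g]$ and $d=1,2,\dots$, bring the operator to the form
$$u\p_u+hu^{h+1}\Bigl(a_0+\sum_{d\ge1}\tau_du^{-d}\Bigr),\qquad\tau_d\in\ft_0 .$$
The term $\rho^\vee$ and the derivatives of the gauge transformations affect only the $\tau_d$ with $d>h$. For $d\le h$, the element $\tau_d$ is a polynomial in $c_1,\dots,c_{\ell-1}$, defined over $\mathbb Q$ and weighted homogeneous of degree $d$. Its linear part is $\sum_{i<\ell,\ d_i=d}c_i\bar e_i$.

For a character $\chi$ of the maximal torus with Lie algebra $\ft_0$, put
$$I(\chi)=\chi(a_0)\,u^{h+1}+\sum_{d\le h}\chi(\tau_d)\,u^{h+1-d}.$$
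The local Galois group on $V$ contains the exponential torus. Its character group is the additive group generated by the irregular parts $I(\chi)$, where $\chi$ runs over the weights of $V$ (\cite{K2}, \cite[Chapter 3]{vdPS}). These weights span a lattice of rank $\ell$. So it remains to show that $I(\chi)=0$ implies $\chi=0$.

If $I(\chi)=0$, the polynomials $\chi(\tau_d)$, $d\le h$, vanish at $c$. They have degree $\le h$ and coefficients in $k_1$. As $c$ is general, they vanish identically, and so $\chi(\bar e_i)=0$ for $i<\ell$. Moreover $[\rho^\vee,a_0]=he_\ell-a_0$, whence $\bar e_\ell=a_0/h$ and $\chi(\bar e_\ell)=0$. By 6.1 we have $\g=[a_0,\g]\oplus\s$, so the $\bar e_i$ span $\ft_0$. Hence $\chi=0$.
\qed

\section*{Appendix}

\sbh{A.1}
The following lemma is a characteristic-free version of the dimension count in \cite[Section 7]{BEG}. We use the notation of 5.1.

\begin{lemma}
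If $M\neq0$, then $\DD$ is a torsion-free $R$-module.
\end{lemma}

\begin{proof}
Let $I\subset\DD$ be the torsion submodule. Suppose that $g\cdot P=0$ with $0\ne g\in R$. Then $g\cdot(\p_iP)+(\p g/\p x_i)\cdot P=0$, and so $g^2\cdot(\p_iP)=0$. Thus $I$ is a left ideal. Since $M\ne0$, we have $1\notin I$, and the map $R\to\DD/I$, $g\mapsto g\cdot1$, is injective.

Choose algebraically independent $g_1,\dots,g_n\in A$, and let $b\ge1$ bound the orders of the $\theta(g_i)$. The monomials of degree $\le m$ in the $g_i$ show that the operators of order $\le bm$ span an $F$-subspace of $\DD/I$ of dimension at least $\binom{m+n}{n}$. If $I$ contained a non-zero operator of order $d$, then for large $m$ this dimension would be at most
$$\binom{bm+n}{n}-\binom{bm-d+n}{n}=O(m^{n-1}).$$
This is impossible, so $I=0$.
\end{proof}

\sbh{A.2}
Let $E$ be any field and let $M$ be a finite-dimensional vector space over $E$.

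\begin{lemma}
Let $G\subset GL(M)$ be a smooth subgroup defined over $E$. Let $\psi_1,\dots,\psi_n\in\Lie G$, $n\geq1$, be non-zero commuting elements which generate a separable field extension of $E$ of degree $\dim M$. Then $G$ has a maximal torus defined over $E$ whose weights in $M$ are non-zero, have multiplicity one, and form a single Galois orbit.
\end{lemma}

\begin{proof}
Over a separable closure of $E$, the space $M$ is the direct sum of the joint eigenspaces of the $\psi_i$. These are lines, and the Galois group permutes them transitively. In particular the $\psi_i$ are semisimple.

Over $\overline E$, a semisimple element $\psi$ of the Lie algebra of a smooth affine group is tangent to a torus \cite[11.8]{Bo}. Its centralizer therefore contains a maximal torus. The Lie algebra of the reduced centralizer of $\psi$ is the centralizer of $\psi$ in the Lie algebra \cite[9.1]{Bo}; that is, the scheme-theoretic centralizer is smooth.

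Apply this successively to $\psi_1,\dots,\psi_n$. We see that their common centralizer $Z\subset G$ is a smooth $E$-subgroup, that it contains a maximal torus of $G_{\overline E}$, and that $\psi_i\in\Lie Z$. The group $Z$ preserves each eigenline, so $T=Z^0$ is a torus. Hence $T$ is a maximal torus of $G$, and it is defined over $E$.

If $T$ acts on an eigenline by the character $\chi$, then $\psi_i$ acts on it by $d\chi(\psi_i)$. So different eigenlines have different characters. These characters are non-zero because $\psi_1$ is invertible, and they are Galois conjugate because the eigenlines are.
\end{proof}

\end{document}
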